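\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\lesa}{\lesssim}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\reg}{\mathcal{R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Dirac-Klein-Gordon in two dimensions]{Sharp local well-posedness and global existence below the charge class for the Dirac-Klein-Gordon equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Ancona, Foschi and Selberg solved the Dirac-Klein-Gordon equations on $\RR^{1+2}$ locally in time for spinors in $H^s$ with $s>-\frac15$. We show that the true threshold is $s=-\frac14$, and we find, up to its boundary, the set of Sobolev exponents for which the flow is smooth. We also prove global well-posedness for large data in a range which includes spinors of infinite charge.
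\end{abstract}

\section{Introduction}

The Dirac-Klein-Gordon equations on $\RR^{1+2}$ are
\begin{equation}\label{dkg}
\begin{cases}
(\p_t+\alpha\cdot\nabla)\psi=i(\phi-M)\beta\psi\\
(\p_t^2-\Delta+m^2)\phi=\langle\beta\psi,\psi\rangle
\end{cases}
\end{equation}
where the spinor $\psi$ takes values in $\mathbb{C}^2$, the field $\phi$ is real, $M,m\geq0$ are constants, and
$$\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
This is the classical model of fermions with a Yukawa interaction. The charge $\|\psi(t)\|_{L^2}^2$ is conserved, but the energy has no sign. We prescribe $(\psi,\phi,\p_t\phi)(0)$ in
$$\HH^{s,r}=H^s(\RR^2)\times H^r(\RR^2)\times H^{r-1}(\RR^2).$$

The local theory of (\ref{dkg}) is essentially complete in one space dimension \cite{MNT}, and comes arbitrarily close to scaling in three \cite{DFS3}. In two dimensions the scale invariant exponents are $(s,r)=(-\frac12,0)$, but as for other wave equations with null structure \cite{Zhou}, one does not expect to reach them. D'Ancona-Foschi-Selberg \cite{DFS2} proved local well-posedness for
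\begin{equation}\label{old}
s>-\tfrac15,\qquad\max\big(\tfrac14-\tfrac s2,\tfrac14+\tfrac s2,s\big)<r<\min\big(\tfrac34+2s,\tfrac34+\tfrac{3s}2,1+s\big).
\end{equation}
Finding the sharp threshold has remained an open problem, see for instance the recent discussion in \cite{Borges}. Gr\"unrock-Pecher \cite{GP} used the charge to obtain global solutions when $s\geq0$ and $r=s+\frac12$. Large data global existence below the charge class is known in one dimension, see \cite{Candy}, but to our knowledge not in two.

A related approach appears in the work of Bournaveas-Candy \cite{BC} on the space-time Monopole equation. They write that equation in Lorenz gauge as a pair of Dirac equations, read off null forms from products of the associated projections, and trade angles for modulations. By iterating in $X^{s,b}$ with $b$ near $\frac34$, rather than near $\frac12$, they reach the regularity at which the first iterate breaks down. In the present article we use similar tools for (\ref{dkg}), whose null structure was found in \cite{DFS3}, and let $b$ run through the whole range $\frac14<b\leq\frac34$. Define
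$$\reg=\Big\{(s,r)\ :\ \max\big(\tfrac14,s\big)<r<\min\big(\tfrac34+2s,1+s\big)\Big\}.$$
This region strictly contains (\ref{old}), and its corners are $(-\frac14,\frac14)$, $(\frac14,\frac14)$ and $(\frac14,\frac54)$. We prove the following.

\begin{theorem}\label{local}
Let $(s,r)\in\reg$. For every ball in $\HH^{s,r}$ there is $T>0$ such that the map from $H^\infty$ data to classical solutions of (\ref{dkg}) extends uniquely to a Lipschitz, real analytic map from this ball into $C([-T,T],\HH^{s,r})$. The extension solves (\ref{dkg}) in the sense of distributions, the products being limits of frequency truncations.
\end{theorem}

\begin{theorem}\label{ill}
Let $T>0$.
\begin{enumerate}
\item[(i)] If $(s,r)\notin\overline{\reg}$, the time $T$ flow has no $C^2$ extension to a neighbourhood of the origin in $\HH^{s,r}$.
\item[(ii)] If $s<-\frac14$ and $r\in\RR$, there are $C_0^\infty$ data tending to zero in $\HH^{s,r}$ whose solutions at time $T$ tend to infinity in $\HH^{s,r}$.
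\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
If $(s,r)\in\reg$ and $s>-\frac1{30}\min(r-\frac14,\frac14)$, then Theorem \ref{local} holds for every $T>0$.
\end{theorem}

\begin{remark}
Theorem \ref{global} covers all of $\reg\cap\{s\geq0\}$, and for each $r\in(\frac14,\frac34)$ it allows some $s<0$. The constant $\frac1{30}$ is not optimised. We do not treat the boundary of $\reg$.
\end{remark}

\begin{remark}
The choice of $b$ has the following heuristic explanation. A spinor and a scalar wave of high frequency which travel together force a low frequency spinor that accompanies them. When $r=\frac14$, this component lies in $X^{s,b}$ only for $b\leq s+\frac12$, while its effect on other high frequency waves requires $b\geq s+\frac12$. For $s<0$ we are therefore pushed below $b=\frac12$, where the $X^{s,b}$ norm alone is too weak. We supplement it with a norm recording that the forced component is a superposition of translated free waves of known velocity. Interactions of this kind were isolated for Maxwell-Klein-Gordon by Machedon-Sterbenz \cite{MS}, and enlarging $X^{s,b}$ by a sum space goes back at least to Bejenaru-Tao \cite{BT}.
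\end{remark}

\subsection*{Notation}

We write $a\lesa b$ if $a\leq Cb$, and $a\ll b$ if $a\leq cb$ for a sufficiently small constant $c>0$. Spatial and space-time Fourier transforms are $\widehat f$ and $\widetilde f$, and $\|\cdot\|_2$ is the norm of $L^2(\RR^{1+2})$. For $X=(\tau,\xi)$ let
$$p=\operatorname{sgn}(\tau)|\xi|,\qquad\omega=\operatorname{sgn}(\tau)\frac{\xi}{|\xi|},\qquad\sigma=\langle\tau-p\rangle,\qquad\rho=\frac{\langle\tau-p\rangle^{1/2}}{\langle\tau+p\rangle^{1/2}}.$$
Subscripts indicate evaluation at $X_j$. The numbers $N,L,\nu\geq1$ are dyadic, and
$$K_{N,L}=\{N\leq\langle\xi\rangle<2N,\ L\leq\sigma<2L\},\qquad\theta_{N,L}=\min\big(1,(L/N)^{1/2}\big).$$
Thus $\rho\lesa\theta_{N,L}$ on $K_{N,L}$. We obtain $f_{N,L}$ by restricting $\widetilde f$ to $K_{N,L}$, and set $f_N=\sum_Lf_{N,L}$. The projection onto $|\xi|\leq1$ is $P$.

\section{Preliminaries}

For a unit vector $\omega$ let $\Pi_\omega=\frac12(I-\alpha\cdot\omega)$. These are orthogonal projections with $\Pi_\omega+\Pi_{-\omega}=I$ and $\beta\Pi_\omega=\Pi_{-\omega}\beta$, and they diagonalise the Dirac operator:
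$$\tau+\alpha\cdot\xi=(\tau-p)\Pi_\omega+(\tau+p)\Pi_{-\omega}.$$
Near the light cone the second component of a solution should be the smaller one. We build this into the space-time Fourier multiplier
$$\Gamma(X)=\Pi_\omega+\rho\,\Pi_{-\omega}.$$
The null structure now takes the following form.

\begin{lemma}\label{null}
We have $|\Gamma(X_2)\beta\Gamma(X_1)|\lesa|\omega_1-\omega_2|+\rho_1+\rho_2$.
\begin{proof}
We have $\Pi_{\omega_2}\beta\Pi_{\omega_1}=(\Pi_{\omega_2}-\Pi_{\omega_1})\Pi_{-\omega_1}\beta$, and the other three terms contain $\rho_1$ or $\rho_2$.
\end{proof}
\end{lemma}

We next define the function spaces. A \emph{sheet} is a set of the form
$$\big\{(\tau,\xi):\ \big|\tau-\tau_0\mp|\xi-\xi_0|\big|\leq1\big\},$$
and its \emph{velocity} at $(\tau,\xi)$ is $\pm(\xi-\xi_0)/|\xi-\xi_0|$. Fix a large absolute constant $C_0$. Among functions $f$ with $\widetilde f$ supported in $K_{N,L}$, we call $f$
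\begin{itemize}
\item a \emph{wave} if $\|f\|_2\leq L^{-1/2}$;
\item an \emph{atom} if $\|f\|_2\leq L^{-1/4}$, $\widetilde f$ is supported in one sheet, and on this support both $\omega$ and the velocity stay within $C_0\theta_{N,L}$ of one unit vector.
\end{itemize}
Let $\|\cdot\|_V$ be the norm whose unit ball is the closed convex hull in $L^2$ of the waves and atoms. It is monotone in $|\widetilde f|$, invariant under $X\mapsto-X$, and $\|f\|_V\leq L^{1/2}\|f\|_2$. For spinors we apply it to the modulus of the Fourier transform. By H\"older's inequality in $\tau$ and Hausdorff-Young,
\begin{equation}\label{basic}
\|\widetilde f\|_{L^2_\xi L^1_\tau}+L^{1/4}\|f\|_{L^4_tL^2_x}+L^{1/4}\|f\|_2\lesa\|f\|_V .
\end{equation}
We will often use that a wave is a sum of $O(L)$ \emph{slices}, each supported in a sheet with $\xi_0=0$ and velocity $\omega$, whose $L^2$ norms have sum $O(1)$.

For $\frac14<b\leq\frac34$ define
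\begin{align*}
\|u\|_{Z^{s,b}}^2&=\sum_NN^{2s}\Big(\sum_L\|u_{N,L}\|_V+L^b\|u_{N,L}\|_2\Big)^2,\\
\|\phi\|_{W^{r,\pm}}^2&=\sum_NN^{2r}\Big(\sum_LL^{\pm1/2}\|\phi_{N,L}\|_2\Big)^2,
\end{align*}
and
$$\|\psi\|_{S^{s,b}}=\|\Gamma^{-1}\psi\|_{Z^{s,b}},\qquad\|F\|_{\NN^{s,b}}=\|\sigma^{-1}\Gamma F\|_{Z^{s,b}}.$$
For $s>-\frac14$ we omit the index $b$ when
$$b=\tfrac12+\min(s,\tfrac14).$$
By (\ref{basic}) we have $S^s\subset C_b(\RR,H^s)\cap L^2_tH^s$. Also $L^2_tH^s\subset\NN^s$, and $S^s$ decreases as $s$ increases.

\begin{lemma}\label{linear}
There is a bounded linear map $(\psi_0,F)\mapsto\psi$ from $H^s\times\NN^s$ to $S^s$ such that $(\p_t+\alpha\cdot\nabla)\psi=F$ for $|t|\leq1$ and $\psi(0)=\psi_0$. Similarly, uniformly in $0\leq m\leq1$, the Klein-Gordon equation with data in $H^r\times H^{r-1}$ and source in $W^{r-1,-}$ has on $|t|\leq1$ a solution $\phi\in W^{r,+}$ with $(\phi,\p_t\phi)\in C_b(\RR,H^r\times H^{r-1})$. Both maps commute with spatial translations.
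\begin{proof}
Let $\mathcal G$ be the multiplier
$$\frac{1_{\{|\tau-p|>1\}}}{i(\tau-p)}\Pi_\omega+\frac{1_{\{|\tau+p|>1\}}}{i(\tau+p)}\Pi_{-\omega}.$$
The definition of $\rho$ gives $|\Gamma^{-1}\mathcal G\Gamma^{-1}|\lesa\sigma^{-1}$, so $\mathcal G:\NN^s\to S^s$. The remainder $F'=F-(\p_t+\alpha\cdot\nabla)\mathcal GF$ satisfies $|\widetilde{F'}|\lesa1_{\{\sigma\leq2\}}|\Gamma\widetilde F|$, and its component in the range of $\Pi_{\pm\xi/|\xi|}$ is supported in $|\tau\mp|\xi||\leq1$. Let $\psi'$ be the solution with source $F'$ and data $\psi_0-\mathcal GF(0)$, multiplied by a smooth time cutoff equal to one on $[-1,1]$. Then $\langle\xi\rangle^s\langle\tau\mp|\xi|\rangle^2\Pi_{\pm\xi/|\xi|}\widetilde{\psi'}\in L^2$. As $|\Gamma^{-1}\Pi_{\pm\xi/|\xi|}|\lesa\langle\tau\mp|\xi|\rangle^{1/2}$, we get $\psi'\in S^s$, and we take $\psi=\mathcal GF+\psi'$.

The second statement is standard and is proved in the same way, using $|\tau^2-|\xi|^2-m^2|\gtrsim\sigma(\langle\xi\rangle+\sigma)$ for $\sigma\geq10$.
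\end{proof}
\end{lemma}

In the next section we show that for $s>-\frac14$ and $r>\frac14$,
\begin{align}
\|\phi\beta\psi\|_{\NN^s}&\lesa\|\phi\|_{W^{r,+}}\|\psi\|_{S^s}&&\text{if }r>s,\label{E1}\\
\|\langle\beta\psi,\psi'\rangle\|_{W^{r-1,-}}&\lesa\|\psi\|_{S^s}\|\psi'\|_{S^s}&&\text{if }r<\min(\tfrac34+2s,1+s).\label{E2}
\end{align}

\begin{proof}[Proof of Theorem \ref{local}, given (\ref{E1}) and (\ref{E2})]
For large $\lambda$ replace $(\psi,\phi,M,m)$ by
\begin{equation}\label{scaling}
\lambda^{-3/2}\psi(t/\lambda,x/\lambda),\qquad\lambda^{-1}\phi(t/\lambda,x/\lambda),\qquad M/\lambda,\qquad m/\lambda.
\end{equation}
Then $\psi(0)$ is $O(\lambda^{-1/4})$ in $H^s$, the triple $(\nabla\phi,\p_t\phi,m\phi)(0)$ is $O(\lambda^{-1/4})$ in $H^{r-1}$, and $\|\phi(0)\|_{L^2}$ is unchanged. Splitting at $|\xi|=1/\lambda$ gives
\begin{equation}\label{low}
\|\widehat{Pf}\|_{L^1}\lesa(\log\lambda)^{1/2}\|\nabla Pf\|_{L^2}+\lambda^{-1}\|Pf\|_{L^2}.
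\end{equation}
Hence if $U=\cos(t\sqrt{m^2-\Delta})P\phi(0)$, multiplication by $U-M$ has small norm on $L^2_tH^s$, and so from $S^s$ to $\NN^s$. The data of $\psi$ and $\Phi=\phi-U$ are small in $\HH^{s,r}$. By Lemma \ref{linear}, (\ref{E1}) and (\ref{E2}), the equations for $(\psi,\Phi)$ define a contraction on a small ball of $S^s\times W^{r,+}$. The fixed point is a Lipschitz and analytic function of the data, and it commutes with translations.

For $H^\infty$ data the orbit under translations is smooth in $\HH^{s,r}$. The same is then true of the solution, which therefore lies in $C([-1,1],H^\infty)$ and is the classical solution. Such data are dense, and the theorem follows with $T=1/\lambda$.
\end{proof}

\section{Null-Form estimates}

The estimates (\ref{E1}) and (\ref{E2}) are consequences of the following dyadic bounds.

\begin{theorem}\label{dyadic}
Let $\frac14<b\leq\frac34$. Let $\nu$ and $N$ be the minimum and maximum of $N_0,N_1,N_2$, and $D=N/\nu$. Then
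\begin{align}
\|(\phi_{N_0}\beta\psi_{N_1})_{N_2}\|_{\NN^{0,b}}&\lesa\mathcal C_1\log(2N)\,\|\phi_{N_0}\|_{W^{0,+}}\|\psi_{N_1}\|_{S^{0,b}},\label{D1}\\
\|\langle\beta\psi_{N_1},\psi'_{N_2}\rangle_{N_0}\|_{W^{0,-}}&\lesa\mathcal C_2\log(2N)\,\|\psi_{N_1}\|_{S^{0,b}}\|\psi'_{N_2}\|_{S^{0,b}},\label{D2}
\end{align}
where
$$\mathcal C_1=\nu^{1/4}\begin{cases}D^{-1/4}&\text{if }N_0=\nu\\D^{3/4-b}&\text{if }N_1=\nu\\D^{b-1/4}&\text{if }N_2=\nu,\end{cases}\qquad\mathcal C_2=\nu^{1/4}\begin{cases}D^{-1/2}&\text{if }N_0=\nu\\D^{3/4-b}&\text{otherwise.}\end{cases}$$
\end{theorem}

Indeed, the left sides vanish unless the two largest frequencies are comparable. With $b=\frac12+\min(s,\frac14)$, and under the respective hypotheses of (\ref{E1}) and (\ref{E2}), inspection of the cases gives
\begin{align}
N_2^sN_0^{-r}N_1^{-s}\,\mathcal C_1&\lesa N^{1/4-r}+N^{-1/4}+N^{s-r},\label{gain1}\\
N_0^{r-1}N_1^{-s}N_2^{-s}\,\mathcal C_2&\lesa N^{r-3/4-2s}+N^{r-1-s}.\label{gain2}
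\end{align}
All exponents on the right are negative, so we may sum over the frequencies. Thus Theorem \ref{dyadic} finishes the proof of Theorem \ref{local}.

We start with the relation between angles and modulations.

\begin{lemma}\label{angle}
Let $X_0+X_1+X_2=0$ with $X_j\in K_{N_j,L_j}$, and $L_*=\max L_j$. Then
\begin{equation}\label{upper}
|\omega_1-\omega_2|^2\lesa\frac{L_*}{\min(N_1,N_2)},\qquad|\omega_1-\omega_2|^2\lesa\frac{L_*^2N_0}{N_1N_2}.
\end{equation}
If $L_1,L_2\ll L_0$, then also
\begin{equation}\label{lower}
|\omega_1-\omega_2|^2\gtrsim\frac{L_0N_0}{N_1N_2}.
\end{equation}
\begin{proof}
Let $\Omega=p_0+p_1+p_2=-\sum_j(\tau_j-p_j)$, so that $|\Omega|\lesa L_*$. Since $\xi_j=p_j\omega_j$, expanding $|\xi_0|^2=|\xi_1+\xi_2|^2$ yields
$$|\xi_1||\xi_2||\omega_1-\omega_2|^2=|\Omega|\,|\Omega-2p_0|.$$
The last factor is $O(\max(N_1,N_2))$ and also $O(L_*+N_0)$. This proves (\ref{upper}), which is trivial if $N_1$ or $N_2$ equals $1$. If $L_1,L_2\ll L_0$, then $|\Omega|\approx L_0$ and $|\Omega-2p_0|=|\tau_0|+|\xi_0|+O(L_1+L_2)\gtrsim N_0$.
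\end{proof}
\end{lemma}

The point of the space $V$ is that it retains two estimates for free waves. The first is the improved Strichartz estimate of Klainerman-Tataru \cite{KT}, and the second is the usual transversality bound.

\begin{lemma}\label{Vest}
\begin{enumerate}
\item[(i)] Let $\widetilde f$ be supported in $K_{N,L}$, and let $f=\sum_cf_c$ correspond to a tiling of the $\xi$ plane by squares of side $\nu\lesa N$. Then
$$\Big\|\Big(\sum_c\|f_c\|_{L^\infty_x}^2\Big)^{1/2}\Big\|_{L^4_t}\lesa\nu^{1/2}N^{1/4}\|f\|_V.$$
\item[(ii)] Let $\widetilde{f_j}$ be supported in $K_{N_j,L_j}$, and let $\vartheta\gg\theta_{N_j,L_j}$ for $j=1,2$. Then, with $\nu=\min(N_0,N_1,N_2)$,
$$\Big\|\int_{X_1+X_2=X}1_{\{|\omega_1-\omega_2|\geq\vartheta\}}|\widetilde{f_1}(X_1)||\widetilde{f_2}(X_2)|\Big\|_{L^2(|\xi|\lesa N_0)}\lesa\Big(\frac\nu\vartheta\Big)^{1/2}\|f_1\|_V\|f_2\|_V.$$
\end{enumerate}
\begin{proof}
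By convexity it is enough to consider waves and atoms.

(i) If $N\lesa1$, use Bernstein's inequality and (\ref{basic}). Otherwise, van der Corput's lemma in the angular direction bounds the kernel of $e^{\pm it|\nabla|}$, smoothly localised to $c$, by $\nu(N/|t|)^{1/2}$. By $TT^*$ and fractional integration, a free solution with frequencies in $c$ has $L^4_tL^\infty_x$ norm at most $C\nu^{1/2}N^{1/4}$ times the $L^2$ norm of its data. A wave is a superposition of modulated free solutions of total mass $O(1)$, so Minkowski's inequality gives the claim for waves. For an atom, the $\xi$ support of $f_c$ has area $O(\nu N\theta_{N,L})$. Hence
$$\|f_c\|_{L^4_tL^\infty_x}\lesa\nu^{1/2}(NL)^{1/4}\|f_c\|_2,$$
and we square sum.

(ii) After slicing the waves, we may assume that $\|f_j\|_2\leq1$ and that $\widetilde{f_j}$ lies in a sheet whose velocity is within $2C_0\theta_{N_j,L_j}$ of $\omega_j$. For fixed $X$ we may assume that $\xi_1$ lies in a square of side $O(\nu)$. This is automatic unless $\nu=N_0$, and in that case we decompose both factors into squares and use orthogonality. By Cauchy-Schwarz it now suffices to show that the set of admissible $X_1$ has measure $O(\nu/\vartheta)$.

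On this set $\tau_1$ is determined by $\xi_1$ up to $O(1)$, and a function of the form $\Theta(\xi_1)=\pm|\xi_1-\eta|\pm|\xi_1-\eta'|$ is confined to an interval of length $4$. The gradient of $\Theta$ is the difference of the two velocities, so $|\nabla\Theta|\geq\vartheta/2$. The level sets of $\Theta$ are convex curves, which have length $O(\nu)$ inside the square. The co-area formula gives the required bound.
\end{proof}
\end{lemma}

We combine these into trilinear estimates. For pieces measured only in $L^2$, bounds of this type can be found in \cite{Selberg}.

\begin{lemma}\label{tri}
Let $\widetilde f,\widetilde g,\widetilde h\geq0$ be supported in $K_{\nu,L_f}$, $K_{N_g,L_g}$, $K_{N_h,L_h}$, where $\nu\leq N_g,N_h\approx N$. Put $D=N/\nu$, $L_*=\max(L_f,L_g,L_h)$ and $I=\int fgh\,dxdt$. Let $c>0$ be a sufficiently small constant. If $L_f\leq cL_*$ and $L_g=L_*$, then
\begin{equation}\label{T1}
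I\lesa\nu^{3/4}L_*^{-1/4}\|f\|_V\|g\|_2\|h\|_V.
\end{equation}
If $L_f>cL_*$, then
\begin{align}
I&\lesa\nu^{3/4}L_*^{-1/4}D^{1/2}\|f\|_2\|g\|_V\|h\|_V,\label{T2}\\
I&\lesa\nu^{3/4}L_*^{1/4}\Big(\frac{DL_g}{L_*}\Big)^{a}\|f\|_2\|g\|_2\|h\|_V,\qquad0\leq a\leq\tfrac12.\label{T3}
\end{align}
\begin{proof}
Consider (\ref{T1}). If $L_h>cL_*$, we place $f,g,h$ in $L^4_tL^\infty_x$, $L^2_{t,x}$, $L^4_tL^2_x$, and use Lemma \ref{Vest}(i) and (\ref{basic}). If $L_h\leq cL_*$, then (\ref{lower}) gives $|\omega_f-\omega_h|^2\gtrsim L_*/\nu$, and Lemma \ref{Vest}(ii) applies to $fh$.

In (\ref{T2}) we may assume $L_h\geq L_g$. If $L_h\gtrsim L_*/D$, we decompose $g$ and $h$ into squares of side $\nu$. Then Lemma \ref{Vest}(i) for $g$ and (\ref{basic}) give
$$I\lesa\|f\|_2\,\nu^{1/2}N^{1/4}\|g\|_V\|h\|_{L^4_tL^2_x}\lesa\nu^{1/2}N^{1/4}(D/L_*)^{1/4}\|f\|_2\|g\|_V\|h\|_V,$$
as required. If $L_h\ll L_*/D$, then (\ref{lower}) gives $|\omega_g-\omega_h|^2\gtrsim L_*/(DN)\gg L_h/N$, and Lemma \ref{Vest}(ii) applied to $gh$ gives the same bound.

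The case $a=\frac12$ of (\ref{T3}) follows from (\ref{T2}), so only $a=0$ remains. Integrate out the $\tau$ variables, with $\widetilde f,\widetilde g$ in $L^2_\tau$ and $\widetilde h$ in $L^1_\tau$. By (\ref{upper}), once $\xi_g$ is fixed, $\xi_f$ lies in a set of area $O(\nu^2(L_*/\nu)^{1/2})$. Cauchy-Schwarz and (\ref{basic}) conclude the proof.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{dyadic}]
Write each input spinor as $\Gamma u$. Since the norms are $\ell^1$ in the modulation, we may fix the modulations of the two inputs. We normalise them to have $V$ norm at most one, and $L^2$ norm at most $L^{-1/2}$ for $\phi$ and $L^{-b}$ for $u$, where $L$ is the respective modulation.

Let $F$ denote a piece of $\Gamma(\phi\beta\psi)$, or of $\langle\beta\psi,\psi'\rangle$, with modulation $L_z$. Its contribution is at most $CL_z^{-a}\|F\|_2$, where
$$a=\min(\tfrac12,1-b)\ \text{ for (\ref{D1})},\qquad a=\tfrac12\ \text{ for (\ref{D2})}.$$
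Note that $a\geq\frac14$ and $a+b\geq\frac34$. Bernstein's inequality gives $\|F\|_2\lesa N$, which disposes of $L_z>N^8$. There remain $O(\log2N)$ values of $L_z$, and we fix one. Except in Case 5 below, we pair $F$ with a function $z$ satisfying $\|z\|_2=L_z^{-a}$, so that $\|z\|_V\leq L_z^{1/2-a}$.

Replace all Fourier transforms by their moduli. Let $L_*$ be the largest of the three modulations. By Lemmas \ref{null} and \ref{angle}, the symbol of the resulting trilinear form is bounded by
\begin{equation}\label{symbol}
\min\big(1,|\omega_1-\omega_2|+\rho_1+\rho_2\big)\lesa\Big(\frac{L_*}{\min(N_1,N_2)}\Big)^{1/2}.
\end{equation}
This is at most $(L_*/\nu)^{1/2}$, with an extra factor $D^{-1/2}$ if $N_0=\nu$. We apply Lemma \ref{tri}, where $f$ is the factor of lowest frequency.

\emph{Case 1: $L_f\leq cL_*$.} Let $g$ have modulation $L_*$. By (\ref{T1}) we get $\nu^{1/4}L_*^{1/4}\|f\|_V\|g\|_2\|h\|_V$. If $g=z$, this is at most $\nu^{1/4}L_*^{1/4-a}\leq\nu^{1/4}$. If $g$ is an input, it is at most
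$$\nu^{1/4}L_*^{1/4-\min(b,1/2)+1/2-a}\leq\nu^{1/4}L_*^{|b-1/2|-1/4}\leq\nu^{1/4}.$$
Together with the extra factor when $N_0=\nu$, this suffices. From now on $L_f>cL_*$.

\emph{Case 2: $f$ is an input spinor.} Take $g=z$. Using (\ref{T3}) with the exponents $0$ and $a$, we get
$$\nu^{1/4}\min\big(L_*^{3/4-b},\,L_*^{3/4-a-b}D^a\big)\leq\nu^{1/4}D^{3/4-b}.$$
Here the first bound is used for $L_*\leq D$, and the second for $L_*>D$.

\emph{Case 3: $f$ is the input $\phi$ in (\ref{D1}).} Take $g=z$ and use (\ref{T3}) with exponent $\frac14$. We get
$$D^{-1/2}\nu^{1/4}L_*^{1/2}(DL_z)^{1/4}\|f\|_2\|z\|_2\lesa\nu^{1/4}D^{-1/4}.$$

\emph{Case 4: $f=z$ in (\ref{D2}).} Now $g,h$ are the spinors, say with $L_g\geq L_h$, and $\|f\|_2\approx L_*^{-1/2}$. Where $|\omega_g-\omega_h|\lesa(L_g/N)^{1/2}$, the symbol is $O((L_g/N)^{1/2})$, and (\ref{T3}) with exponent $0$ gives
$$N^{-1/2}\nu^{3/4}L_*^{-1/4}L_g^{1/2-b}\leq\nu^{1/4}D^{-1/2}.$$
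Where $|\omega_g-\omega_h|\approx\vartheta\gg(L_g/N)^{1/2}$, the symbol is $O(\vartheta)$, and Lemma \ref{Vest}(ii) gives $(\nu\vartheta)^{1/2}L_*^{-1/2}$. By (\ref{upper}) we have $\vartheta\lesa L_*\nu^{1/2}/N$. The sum over dyadic $\vartheta$ is thus $O(\nu^{1/4}D^{-1/2})$.

\emph{Case 5: the output in (\ref{D1}) has the lowest frequency.} Write $L=L_z\approx L_*$. We estimate $L^{b-1}\|F\|_2$ and $L^{-1}\|F\|_V$ separately. By duality, (\ref{T2}) and (\ref{T3}),
$$L^{b-1}\|F\|_2\lesa\nu^{1/4}L^{b-3/4}\min(L,D)^{1/2}\leq\nu^{1/4}D^{b-1/4}.$$
It remains to show that $L^{-1}\|F\|_V\lesa\nu^{1/4}$. If one of the inputs has modulation $L_*$, we take it as $g$ in (\ref{T3}) with exponent $0$. Then $\|F\|_2\lesa\nu^{1/4}L^{1/2}$, which is enough.

Otherwise $L=L_*$, and this is where the atoms appear. Let $\theta=\theta_{\nu,L}$. By (\ref{symbol}),
$$|\widetilde F(X)|\lesa\theta\int|\widetilde\phi(X-Y)||\widetilde u(Y)|\,dY.$$
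By (\ref{upper}), both $\omega(Y)$ and $\omega(X-Y)$ lie within $C\theta$ of $\omega(X)$, where $C$ is an absolute constant. We may assume that $\phi$ is a single slice with $\|\phi\|_2\leq1$.

Divide the circle into arcs $\kappa$ of length about $\theta$. If $\omega(X)\in\kappa$, then $\xi$ lies in a centred rectangle with sides $O(\nu)$ and $O(\nu\theta)$. Tile the plane by translates $B$ of this rectangle. Let $u_{\kappa,B}$ be the part of $u$ with spatial frequency in $B$ and with $\omega$ within $C\theta$ of $\kappa$. Define $\phi_{\kappa,B}$ in the same way, with a fixed enlargement of $-B$ in place of $B$. For each $Y$, the function
$$X\mapsto1_{\{X\in K_{\nu,L},\ \omega(X)\in\kappa\}}\,|\widetilde{\phi_{\kappa,B}}(X-Y)|$$
is supported in a sheet with velocity $\omega(X-Y)$. If $C_0$ was chosen large enough, it therefore has $V$ norm at most $L^{1/4}\|\phi_{\kappa,B}\|_2$. By Minkowski's inequality and Cauchy-Schwarz,
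$$\|F\|_V\lesa\theta L^{1/4}\sum_{\kappa,B}\|\phi_{\kappa,B}\|_2\,(\nu^2\theta)^{1/2}\|\widetilde{u_{\kappa,B}}\|_{L^2_\xi L^1_\tau}\lesa\nu\theta^{3/2}L^{1/4}\leq\nu^{1/4}L.$$
This is the required bound.
\end{proof}

\section{Counterexamples}

In this section we prove Theorem \ref{ill}. The examples are of Knapp type, compare \cite{DFS2, Zhou}. Recall that $H^\infty$ solutions are global \cite{GP}.

Fix $\delta>0$ small depending on $T$, and then $\nu_0$ large depending on $\delta,T,M,m$. For $\nu_0\leq\nu\leq N$ let
$$Q=\Big\{|\xi_1|\leq\frac\nu{100},\ |\xi_2|\leq\frac{\delta\nu^{1/2}}{100}\Big\},$$
$$E_0=(N,0)+Q,\qquad E_1=(\nu,\delta\nu^{1/2})+Q,\qquad E_2=E_0+E_1.$$
The matrix $\alpha\cdot\xi+M\beta$ has a unit eigenvector $\mathbf e(\xi)=2^{-1/2}(1,e^{i\arg\xi})+O(M/|\xi|)$ for the eigenvalue $\sqrt{M^2+|\xi|^2}$. Define free solutions, with $L^2_x$ norms comparable to one, by
$$\widehat w=\frac{1_{E_0}}{|Q|^{1/2}}e^{-it\sqrt{m^2+|\xi|^2}},\qquad\widehat{\psi_j}=\frac{1_{E_j}}{|Q|^{1/2}}e^{-it\sqrt{M^2+|\xi|^2}}\mathbf e(\xi),\quad j=1,2.$$
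On the sets $E_j$ both square roots equal $\xi_1+O(\delta^2)$. For $\xi\in E_1$ and $\eta\in E_2$, the difference $\arg\xi-\arg\eta$ is positive and comparable to $\delta\nu^{-1/2}$, and
$$\langle\beta\mathbf e(\xi),\mathbf e(\eta)\rangle=-\tfrac i2(\arg\xi-\arg\eta)+O\big((1+M)/\nu\big).$$
So there is no cancellation in the following integral, and with a constant depending on $\delta$ and $T$,
\begin{equation}\label{knapp}
\Big|\int_0^T\!\!\int w\langle\beta\psi_1,\psi_2\rangle\,dxdt\Big|\gtrsim\nu^{-1/2}|Q|^{1/2}\approx\nu^{1/4}.
\end{equation}

Given a free solution $(\psi^{(1)},\phi^{(1)})$, the quadratic term $(\psi^{(2)},\phi^{(2)})$ of the flow solves the linear equations with zero data and sources $i\phi^{(1)}\beta\psi^{(1)}$ and $\langle\beta\psi^{(1)},\psi^{(1)}\rangle$. We pair these equations with $\psi_2$, $\psi_1$ and $w$ respectively. In each of the following cases, the Fourier supports leave only the integral (\ref{knapp}) or its conjugate.
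\begin{enumerate}
\item[(a)] If $(\psi^{(1)},\phi^{(1)})=(\psi_1,\operatorname{Re}w)$, then $\|\widehat{\psi^{(2)}}(T)\|_{L^2(E_2)}\gtrsim\nu^{1/4}$.
\item[(b)] If $(\psi^{(1)},\phi^{(1)})=(\psi_2,\operatorname{Re}w)$, then $\|\widehat{\psi^{(2)}}(T)\|_{L^2(E_1)}\gtrsim\nu^{1/4}$.
\item[(c)] If $(\psi^{(1)},\phi^{(1)})=(\psi_1+\psi_2,0)$, then $\|(N\widehat{\phi^{(2)}},\p_t\widehat{\phi^{(2)}})(T)\|_{L^2(E_0)}\gtrsim\nu^{1/4}$.
\end{enumerate}
These lower bounds are bilinear in the two waves involved.

\begin{proof}[Proof of Theorem \ref{ill}]
If the flow is $C^2$, its quadratic term is bounded on $\HH^{s,r}$. Then (a) and (c) imply
$$N^s\nu^{1/4}\lesa N^r\nu^s,\qquad N^{r-1}\nu^{1/4}\lesa N^s\nu^s.$$
Taking $\nu=N$ and $\nu=\nu_0$, and letting $N\to\infty$, we find that $(s,r)\in\overline\reg$. This proves (i).

For (ii), let $(s_0,r_0)=(-\frac14+\epsilon,\frac14+\epsilon)\in\reg$ with $\epsilon$ small. By Theorem \ref{local}, applied finitely many times, the time $T$ flow is analytic near the origin of $\HH^{s_0,r_0}$. For data of size $A\ll1$ in this space, it thus differs from its linear and quadratic terms by $O(A^3)$. We take $A=N^{-3\epsilon}$.

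If $r<\frac14$, use (b) with $\nu=\nu_0$ and the data of $(AN^{-s_0}\psi_2,AN^{-r_0}\operatorname{Re}w)$. On $E_1$ the linear term vanishes, and the quadratic term has size at least $cA^2N^{-2\epsilon}\gg A^3$. The data are $O(N^{s+1/4}+N^{r-1/4})$ in $\HH^{s,r}$.

If $r\geq\frac14$, use (c) with $\nu=N$ and the data of $(AN^{-s_0}(\psi_1+\psi_2),0)$. On $E_0$ the quadratic term of $(\phi,\p_t\phi)$ has size at least $cA^2N^{-\epsilon}\gg A^3$ in $H^{r_0}\times H^{r_0-1}$. The data are $O(N^{s+1/4})$ in $\HH^{s,r}$.

In both cases, the $\HH^{s,r}$ norm $y_N$ of the solution at time $T$ is at least $cN^{-8\epsilon}$. If $\epsilon$ is small, the norm $x_N$ of the data satisfies $x_N\to0$ and $y_N/x_N\to\infty$. By continuity of the flow in $\HH^{s_0,r_0}$, the same holds after we cut off the data to a sufficiently large ball. Finally, add up $\lceil(x_Ny_N)^{-1}\rceil$ widely separated translates of the data. By finite speed of propagation the solutions add as well, and the translates are asymptotically orthogonal in $\HH^{s,r}$. The new data tend to zero and the new solutions tend to infinity.
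\end{proof}

\section{Global existence}

We turn to Theorem \ref{global}. As in \cite{GP}, we use the charge to iterate the local theory. The new step is to use dispersion to make the number of iterations polynomial in the charge, which then allows us to apply the high-low method of Bourgain \cite{Bourgain}.

Fix $T$. By Theorem \ref{local} and density, it suffices to bound $H^\infty$ solutions in $\HH^{s,r}$ on $[0,T]$ in terms of the norm of the data. Negative times are treated in the same way. Constants may now depend on $T$ and on this norm. Let
$$s_-=\max(-s,0),\qquad r_0=\min(r,\tfrac12),\qquad\gamma=r_0-\tfrac14,\qquad\eta=\tfrac16-\frac{5s_-}{\gamma}.$$
Our hypothesis says that $\eta>0$. We first obtain a bound in $\HH^{-s_-,r_0}$.

Rescale by (\ref{scaling}) with $\lambda$ large, so that the time interval becomes $[0,\lambda T]$. Choose
$$\Lambda\approx\lambda^{\frac5{2\gamma}-1},\qquad\mu\approx\lambda^{2/3},\qquad q=\lambda^{-1}(\lambda\Lambda)^{2s_-}\approx\lambda^{-5/6-\eta},$$
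with $\Lambda,\mu$ dyadic. Note that $\Lambda\gg\mu$ and $\Lambda^{-\gamma}\lesa\lambda^{-9/4}$. We write $\ell$ for a fixed power of $\log\lambda$.

Let $y$ be the solution of the free Dirac equation with mass $M$ and data $\sum_{N\geq\Lambda}\psi_N(0)$, and let $v=\psi-y$. Then
$$\|v(0)\|_{L^2}\lesa q^{1/2},\qquad\|y_N(t)\|_{L^2}\lesa q^{1/2}(N/\Lambda)^{s_-}.$$
By Lemma \ref{linear}, with the mass term treated as a small source, on any unit time interval $y_N$ has an extension obeying the same bound in $S^0$. We now use Theorem \ref{dyadic} with $b=\frac12$. By (\ref{gain1}) and (\ref{gain2}) at the exponents $(0,r_0)$, the estimates (\ref{D1}) and (\ref{D2}) gain the factors $N^{-\gamma}$ and $N^{-1/4}$. Since $s_-<\gamma$ and $2s_-<\frac14$, we can sum to obtain
\begin{align}
\|\Psi\beta y\|_{\NN^0}&\lesa\ell\lambda^{-9/4}q^{1/2}\|\Psi\|_{W^{r_0,+}},\label{G1}\\
\|\langle\beta\psi,\psi\rangle\|_{W^{r_0-1,-}}+\|G\|_{W^{r_0-1,-}}&\lesa\|v\|_{S^0}^2+q,\label{G2}\\
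\|\langle\beta\psi,\psi\rangle-G\|_{W^{r_0-1,-}}&\lesa\ell\mu^{-1/4}\big(\|v\|_{S^0}^2+q\big).\label{G3}
\end{align}
Here $\Psi$ is arbitrary, $G=\langle\beta v^\sharp,v^\sharp\rangle$, and $v^\sharp=\sum_{N\leq\mu}v_N$.

Write $\phi=\phi'+\phi''$, where $\phi'$ solves the Klein-Gordon equation with source $G$ and zero data. The quantity
$$\mathcal E[\phi](t)=\|(\nabla\phi,\p_t\phi,m\phi)(t)\|_{H^{r_0-1}}$$
is constant for free solutions, and $\mathcal E[\phi''](0)\lesa\lambda^{-1/4}$. We claim that for each integer $0\leq j<\lambda T$ and all $t\in[j,j+1]$,
\begin{equation}\label{claim}
\begin{split}
\|v(t)\|_{L^2}&\leq\|v(j)\|_{L^2}+\lambda^{-25/24}q^{1/2},\\
\mathcal E[\phi'](t)&\leq\mathcal E[\phi'](j)+Cq,\\
\mathcal E[\phi''](t)&\leq\mathcal E[\phi''](j)+C\ell\mu^{-1/4}q.
\end{split}
\end{equation}

Suppose that this holds on the earlier intervals. If $\lambda$ is large, then on $[0,j]$ we have
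$$\|v\|_{L^2}\lesa q^{1/2},\qquad\mathcal E[\phi']\leq\lambda^{1/6},\qquad\mathcal E[\phi'']\leq\lambda^{-\eta/2},$$
where the first constant does not depend on the constant $C$ in (\ref{claim}). Integrating in time gives $\|P\phi'\|_{L^2}\lesa\lambda^{7/6}$ and $\|P\phi''\|_{L^2}\lesa\lambda^{1-\eta/2}$. By (\ref{low}), $\|\widehat{P\phi''}(j)\|_{L^1}\lesa\ell\lambda^{-\eta/2}$.

Let $U$ be the free Klein-Gordon wave with data $(\phi'+P\phi'',\p_t\phi')$ at time $j$, smoothly cut off to $|t-j|\leq2$. Then $\|U\|_{W^{r_0,+}}\lesa\lambda^{7/6}$. The essential observation is that $U$ is nevertheless small in $L^\infty$. For every $m$, the kernel of $\sin(t\sqrt{m^2-\Delta})/\sqrt{m^2-\Delta}$ is bounded in modulus by $(t^2-|x|^2)_+^{-1/2}$. After smoothing at scale $1/\mu$ it is therefore $O((\mu/|t|)^{1/2})$. Since $G$ has frequencies $O(\mu)$ and $\|G(t)\|_{L^1}\lesa q$ on $[0,j]$, we get
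$$\|U\|_{L^\infty_{t,x}}\lesa q(\mu\lambda)^{1/2}+\ell\lambda^{-\eta/2}\lesa\ell\lambda^{-\eta/2}.$$

The function $\Phi=\phi-U$ has small data in $H^{r_0}\times H^{r_0-1}$ at time $j$, and on $[j,j+1]$ we have
\begin{align*}
(\p_t+\alpha\cdot\nabla)v&=i(U+\Phi-M)\beta v+i(U+\Phi)\beta y,\\
(\p_t^2-\Delta+m^2)\Phi&=\langle\beta(v+y),v+y\rangle.
\end{align*}
Multiplication by $U-M$ is small from $S^0$ to $\NN^0$. So by (\ref{E1}), (\ref{G1}), (\ref{G2}) and its bilinear version, this system is solved by contraction, with $\|v\|_{S^0}\lesa q^{1/2}$ and $\|\Phi\|_{W^{r_0,+}}\ll1$. The translation argument in the proof of Theorem \ref{local} shows that the fixed point is the classical solution. The last two inequalities in (\ref{claim}) now follow from (\ref{G2}), (\ref{G3}) and Lemma \ref{linear}.

For the first, split $v$ into two parts. One solves the homogeneous Dirac equation with the real potential $\phi$ and data $v(j)$, and has constant $L^2$ norm. The other has zero data and the additional source $i(U+\Phi)\beta y$. By (\ref{G1}) its $S^0$ norm is
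$$O\big(\ell\lambda^{7/6-9/4}q^{1/2}\big)=O\big(\ell\lambda^{-13/12}q^{1/2}\big).$$
This proves (\ref{claim}). As $\lambda$ depends only on $T$ and the norm of the data, undoing the scaling gives the desired bound in $\HH^{-s_-,r_0}$. Note that $(-s_-,r_0)\in\reg$.

It remains to raise the regularity. Suppose that the solution is bounded on $[0,T]$ in $\HH^{s_1,r_1}$, where $(s_1,r_1)\in\reg$, $s_1\leq s$ and $r_1\leq r$. For small fixed $\epsilon>0$ put
$$s_2=\min(s,r_1-\epsilon),\qquad r_2=\min\big(r,\tfrac34+2s_2-\epsilon,1+s_2-\epsilon\big).$$
Divide $[0,T]$ into intervals so short that, after rescaling, the function $\Phi$ in the proof of Theorem \ref{local} is as small as we like in $W^{r_1,+}$. The number of intervals depends only on the known bound. The Dirac equation is linear in $\psi$, so on each interval (\ref{E1}) at the exponents $(s_2,r_1)$ bounds $\psi$ in $S^{s_2}$ by a constant times the $H^{s_2}$ norm of its data. Then (\ref{E2}) at $(s_2,r_2)$ bounds $(\phi,\p_t\phi)$ in $H^{r_2}\times H^{r_2-1}$. Thus the solution is bounded in $\HH^{s_2,r_2}$, and $(s_2,r_2)\in\reg$.

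Each such step either reaches $r_2=r$ or increases $r_1$ by at least $\frac12$, and once $r_1=r$ the next step gives $s_2=s$. Starting from $(-s_-,r_0)$, we arrive at $(s,r)$ after finitely many steps. This completes the proof of Theorem \ref{global}.

\end{document}
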